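\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\I{\mathbb{I}}
\newcommand\g{\mathfrak{g}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
\newcommand\fc{\mathfrak{c}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fj{\mathfrak{j}}
\newcommand\fk{\mathfrak{k}}
\newcommand\fl{\mathfrak{l}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fq{\mathfrak{q}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\fosp{\mathfrak{osp}}
\newcommand\bsp{\mathbf{sp}}
\newcommand\bU{\mathbf{U}}
\newcommand\bV{\mathbf{V}}
\newcommand\bL{\mathbf{L}}
\newcommand\bO{\mathbf{O}}
\newcommand\bS{\mathbb{S}}
\newcommand\cA{\mathcal{A}}
\newcommand\bl{{\boldsymbol\lambda}}
\newcommand\ve{\varepsilon}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
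\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Primitive ideals of Lie superalgebras at infinity]{Primitive ideals of classical Lie superalgebras at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the prime and the primitive ideals in the enveloping algebras of the Lie superalgebras $\fq(\infty)$, $\bsp(\infty)$, $\fsl(\infty|\infty)$ and $\fosp(\infty|\infty)$. Every prime ideal is primitive, and the primitive spectrum is noetherian. For the two strange superalgebras we prove an analogue of Duflo's theorem, and for $\fq(\infty)$ we find all inclusions between primitive ideals.
\end{abstract}

\maketitle

\section{Introduction}
The simple modules of the finitary Lie algebras are too numerous to be listed, but their annihilators are known. Building on work of A.~Zhilinskii, I.~Penkov and A.~Petukhov classified the primitive ideals of $\bU(\fsl(\infty))$, described their inclusions, and proved an analogue of Duflo's theorem \cite{PP15,PP18}. A.~Fadeev classified the primitive ideals in the orthogonal and symplectic cases \cite{Fad20}.

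For Lie superalgebras at infinity, attention has gone to particular classes of simple modules: tensor modules in \cite{Ser14,GS16}, integrable bounded weight modules in \cite{CP20}, and general bounded weight modules in \cite{GPS22}. Two kinds of modules keep appearing there: tensor modules, and oscillator modules coming from Weyl and Clifford algebras. We prove that, as far as annihilators can tell, every non-faithful simple module is built from these two kinds.

The most interesting cases are the queer superalgebra $\fq(\infty)$ and the special periplectic superalgebra $\bsp(\infty)$. Let $\bV$ be the natural module. We show that the nonzero primitive ideals for these two superalgebras are, respectively,
\[
\Ann\big(S(\bV)^{\otimes r}\otimes \bV_{\lambda,\mu}\big)\quad\text{and}\quad \Ann\big(S(\bV)^{\otimes r}\otimes \bV_{\lambda,\emptyset}\big),
\]
without repetitions. Here $r\geq 0$, and the last factor is a simple tensor module, labelled by two strict partitions for $\fq(\infty)$ and by one partition for $\bsp(\infty)$. To our knowledge this is new. The nearest earlier results for these superalgebras concern commutative algebras, such as the description of $(\fq\times\fq)$-equivariant ideals in \cite{NSS21,LS21}. The same proof covers $\fsl(\infty|\infty)$ and $\fosp(\infty|\infty)$. There the answer is the one predicted by \cite{PP18,Fad20} and V.~Serganova's equivalences of tensor categories \cite{Ser14}. We do not treat the superalgebras of \cite{CP20} whose natural module has a finite-dimensional even or odd part, and we determine the inclusion order completely only for $\fq(\infty)$.

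The proof uses no classification of primitive ideals in finite rank. We invert a root vector and split off a Weyl--Clifford algebra. This device is classical, see \cite{Dix96,Jos74,Pre07}, and it underlies Howe's notion of rank \cite{How82}. In infinite rank the subalgebra left over is again the original one. We thus obtain an operator on ideals which removes exactly one oscillator factor.

Section~\ref{sec:prel} fixes the setting. In Section~\ref{sec:tensor} we find the prime ideals modulo which root vectors are nilpotent. Section~\ref{sec:red} constructs the reduction operator, and Section~\ref{sec:class} contains the classification (Theorem~\ref{thm:main}). In Section~\ref{sec:spec} we study the primitive spectrum. Three lemmas on associative superalgebras are proved in the Appendix.

\medskip
\paragraph{\textbf{Notation}} The ground field is $\C$, and $\Z^\times=\Z\setminus\{0\}$. Modules and ideals are $\Z_2$-graded, and the words simple, prime and primitive refer to graded objects. Ideals are two-sided unless stated otherwise. Brackets, tensor products and symmetric algebras $S(\cdot)$ follow the sign rule, and $\Pi$ is the change of parity. Partitions are extended by zeros, and $\lambda'\subseteq\lambda$ means $\lambda_i'\leq\lambda_i$ for all $i$.

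\section{Preliminaries}\label{sec:prel}

We write $\g$ for one of the Lie superalgebras of finitary matrices
\begin{gather*}
\fsl(\infty|\infty)=\varinjlim\fsl(n+1|n),\qquad \fosp(\infty|\infty)=\varinjlim\fosp(2n|2n),\\
\bsp(\infty)=\varinjlim\bsp(n),\qquad \fq(\infty)=\varinjlim\fq(n),
\end{gather*}
see \cite{CP20}, and often omit $\infty$ from their names. Put $\bU=\bU(\g)$. Let $\fh$ be the diagonal subalgebra of $\g_{\bar0}$ and let $\g^0$ be its centralizer in $\g$. The roots are listed in Table~\ref{t1}, where $i\neq j$ and $k$ run over an index set $\I$.

\begin{table}[h]
\begin{tabular}{cccc}
\toprule
$\g$ & $\I$ & roots & labels $\bl=(\lambda,\mu)$\\
\midrule
$\fsl$ & $\Z^\times$ & $\ve_i-\ve_j$ & two partitions\\
$\fosp$ & $\Z^\times$ & $\pm\ve_i\pm\ve_j$, $\pm2\ve_k$ $(k<0)$ & $\lambda$ a partition, $\mu=\emptyset$\\
$\bsp$ & $\Z_{>0}$ & $\ve_i-\ve_j$, $\pm(\ve_i+\ve_j)$, $2\ve_k$ & $\lambda$ a partition, $\mu=\emptyset$\\
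$\fq$ & $\Z_{>0}$ & $\ve_i-\ve_j$ & two strict partitions\\
\bottomrule
\end{tabular}
\smallskip
\caption{Roots and labels}\label{t1}
\end{table}

For $\g\neq\fq$, the weight space $\bV^{\ve_i}$ of the natural module is even if $i>0$ and odd if $i<0$, and we fix a root vector $X_\alpha$ for each root $\alpha$. For $\fq$, the space $\bV^{\ve_i}$ has a basis $x_i$ (even), $\xi_i$ (odd), and $\g$ has a basis of operators
\[
E_{ij}:x_j\mapsto x_i,\ \xi_j\mapsto\xi_i,\qquad F_{ij}:x_j\mapsto\xi_i,\ \xi_j\mapsto x_i.
\]
In this case $X_{\ve_i-\ve_j}:=E_{ij}$, and the $F_{ij}$ with $i\neq j$ also count as root vectors. The conatural module of $\fsl$ or $\fq$ is denoted by $\bV_*$.

Let $h_i$ be the diagonal matrices dual to the $\ve_i$. The coordinates $\nu_i$ of a weight $\nu$ are its \emph{marks}. For $\fsl$ and $\bsp$ they are defined only modulo the supertrace, and we always use the unique finitely supported representative. The \emph{support} of a root vector is the set of indices at which its root has a nonzero mark. Put $e_+=X_{\ve_1-\ve_2}$. Put $e_-=X_{\ve_{-1}-\ve_{-2}}$ for $\fsl$ and $e_-=X_{2\ve_{-1}}$ for $\fosp$. For $\bsp$ and $\fq$, everything carrying the subscript ``$-$'' is to be omitted.

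\subsection{Generalities on ideals}
For $Y\subseteq\I$, let $\g_Y\subseteq\g$ consist of the matrices supported on $Y$. Call $Y$ \emph{large} if it contains infinitely many indices of each sign occurring in $\I$. If $Y$ is large, a sign-preserving bijection $Y\to\I$ identifies $\g_Y$ with $\g$. Moreover, $[\g_Y,\g_Y]$ is then simple and generated by root vectors, and it equals $\g_Y$ unless $\g=\fq$.

\begin{lem}\label{lem:shift}
Every ideal $I\subseteq\bU$ is stable under sign-preserving permutations of $\I$. If $Y$ is large, the identification $\g_Y\cong\g$ takes $I\cap\bU(\g_Y)$ to $I$.
\end{lem}
\begin{proof}
Consider the embedding $\g\to\g$ induced by a sign-preserving injection $\I\to\I$. On any finite-dimensional subalgebra it agrees with conjugation by a signed permutation matrix, which can be chosen of determinant one on both the positive and the negative indices. Such a conjugation is a product of automorphisms $\exp(\ad x)$ with $x$ an even root vector. These preserve $I$, since $\ad x$ is locally nilpotent on $\bU$.
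\end{proof}

In particular, the annihilator of a module can be computed after restriction to $\g_Y$.

For ideals $I,J$, let $I\wedge J$ be the kernel of the homomorphism $\bU\to\bU/I\otimes\bU/J$ given by the coproduct $\Delta$. Thus $\Ann(M\otimes N)=\Ann M\wedge\Ann N$. The operation $\wedge$ is commutative, associative and monotone, and its unit is the augmentation ideal $\fm$. For any ideal $K$,
\begin{equation}\label{eq:wedge}
(K\wedge I)(K\wedge J)\subseteq K\wedge IJ.
\end{equation}

\subsection{A splitting Borel subalgebra}
Write $\Z_{>0}=A\sqcup B$, with $A=\{a_1<a_2<\cdots\}$ and $B=\{b_1<b_2<\cdots\}$. For $\fsl$ and $\fq$, let $A$ consist of the odd integers. For $\fosp$ and $\bsp$, let $B=\emptyset$. Fix a linear order on $\I$ with
\[
a_1\prec a_2\prec\cdots\prec(\text{negative indices})\prec\cdots\prec b_2\prec b_1 .
\]
A root is positive if its first nonzero mark is positive. This defines a Borel subalgebra $\fb\supseteq\g^0$.

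\subsection{Highest weight modules}
For a finitely supported weight $\nu$, let $\bL(\nu)$ be the simple $\fb$-highest weight module with highest weight $\nu$. It is unique up to parity, and $\bL(\nu)^\nu$ is a finite-dimensional simple $\g^0$-module. We identify a label $\bl=(\lambda,\mu)$ from Table~\ref{t1} with the weight $\sum\lambda_i\ve_{a_i}-\sum\mu_i\ve_{b_i}$, and set
\[
\bV_\bl:=\bL(\bl),\qquad P_\bl:=\Ann\bV_\bl .
\]
These are the simple tensor modules of \cite{Ser14,GS16}.

We use Schur--Weyl duality in the following form \cite{BR87,Serg85}. Over $\mathfrak{gl}(W)$, respectively $\fq(W)$, the module $W^{\otimes d}$ is a direct sum of copies of simple modules $\bS_\kappa W$, up to parity. Here $\kappa$ runs over partitions, respectively strict partitions, of $d$. If $W_{\bar 0}$ is infinite dimensional, $\bS_\kappa W$ has highest weight $\kappa$ on the even indices. For $\mathfrak{gl}(W)$, changing the parity of $W$ transposes $\kappa$.

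\begin{lem}\label{lem:tensor}
The module $\bV_\bl$ is a subquotient of $\bS_\lambda\bV\otimes\bS_\mu\bV_*$. If $\lambda'\subseteq\lambda$ and $\mu'\subseteq\mu$, then $P_{\lambda,\mu}\subseteq P_{\lambda',\mu'}$.
\end{lem}
\begin{proof}
Put $W_A=\bigoplus_{a\in A}\bV^{\ve_a}$ and $W_B=\bigoplus_{b\in B}\bV_*^{-\ve_b}$. Let $\fl$ be spanned by $\g^0$ and the root spaces for the roots $\ve_i-\ve_j$ with $i,j$ both in $A$ or both in $B$. Positive root vectors outside $\fl$ kill $W_A$ and $W_B$. The $\fl$-module $\bS_\lambda W_A\otimes\bS_\mu W_B$ is a sum of copies of a simple module $T$ with highest weight $\bl$, up to parity. Hence $\bV_\bl$ is a quotient of $\bU T$, and $T$ embeds in $\bV_\bl$.

Let $Y$ be obtained from $\I$ by deleting $|\lambda|$ elements of $A$ and $|\mu|$ elements of $B$. By the branching rules \cite[I.5, III.8]{Mac95}, $T$ has a simple $(\fl\cap\g_Y)$-submodule with highest weight $(\lambda',\mu')$. Its highest weight vectors are $(\fb\cap\g_Y)$-singular. So $\bV_{\lambda',\mu'}$ is a subquotient of $\bV_\bl|_{\g_Y}$, and Lemma~\ref{lem:shift} applies.
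\end{proof}

\section{Annihilators of tensor modules}\label{sec:tensor}

\begin{lem}\label{lem:disjoint}
Let $I$ be an ideal containing powers of $e_+$ and $e_-$. Then there are $k$ and $d$ such that $I$ contains the $k$-th power of every even root vector, and every product of $d$ root vectors with pairwise disjoint supports.
\end{lem}
\begin{proof}
A finite-dimensional simple subalgebra $\mathfrak s\subseteq\g_{\bar0}$ containing $e_\pm$ is spanned by conjugates of $e_\pm$. By the PBW theorem, $I\cap\bU(\mathfrak s)$ has finite codimension. Hence all even root vectors are nilpotent modulo $I$, and Lemma~\ref{lem:shift} gives a uniform $k$.

Write $\I=Y\sqcup Z$ with $Y,Z$ large. Let $W=\bigoplus_{i\in Y}\bV^{w_i}$, where $w_i=\ve_i$ if $\g\ne\bsp$. For $\bsp$, take $w_i=\pm\ve_i$ with both signs occurring infinitely often. Then $\dim W=\infty|\infty$, and $\g$ contains the subalgebra $\fk=\fsl(W)$, or $\fk=\fq(W)$ if $\g=\fq$. The root spaces for the roots $w_i-\ve_j$, $i\in Y$, $j\in Z$, span an abelian subalgebra $\fa$. As a $\fk$-module, $\fa$ is a sum of copies of $W$ and $\Pi W$. Thus $S^d\fa\subseteq\bU$ is a sum of simple $\fk$-modules $\bS_\kappa W$ with $|\kappa|=d$.

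Suppose one of these survives in $\bU/I$. For every even root vector $y$ we have $(\ad y)^{2k-1}=0$ on $\bU/I$. On the other hand, $y^{\kappa_1}$ acts nontrivially on $\bS_\kappa W$ for some even root vector $y\in\fk$. So $\kappa_1<2k$. The number of parts of $\kappa$ is also less than $2k$: for $\fq(W)$ because $\kappa$ is strict, and for $\fsl(W)$ by the same argument applied to $\Pi W$. Therefore $S^d\fa\subseteq I$ for $d=4k^2$.

Now take $d$ root vectors with disjoint supports, and enlarge the supports to disjoint large sets $Y_1,\dots,Y_d$. In each $\g_{Y_i}$ choose $y_i=X_{\ve_p-\ve_q}$ with $p,q>0$. By Lemma~\ref{lem:shift} and the previous paragraph, $y_1\cdots y_d\in I$. The set of $x\in[\g_{Y_1},\g_{Y_1}]$ with $xy_2\cdots y_d\in I$ is a nonzero ideal of this simple Lie superalgebra, so it is everything. Replacing the factors one at a time gives the claim.
\end{proof}

\begin{theo}\label{thm:base}
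The map $\bl\mapsto P_\bl$ is a bijection from the set of labels onto the set of prime ideals containing powers of $e_+$ and $e_-$. Moreover:
\begin{enumerate}
\item[(a)] every simple module with annihilator $P_\bl$ is isomorphic to $\bV_\bl$ or $\Pi\bV_\bl$;
\item[(b)] $P_\bl$ lies in only finitely many prime ideals;
\item[(c)] there is an even $\pi\in\bU$ which is a nonzero idempotent modulo $P_\bl$ and belongs to every ideal strictly containing $P_\bl$.
\end{enumerate}
\end{theo}
\begin{proof}
By Lemma~\ref{lem:tensor}, the primitive ideal $P_\bl$ contains powers of $e_\pm$. Conversely, let $P$ be a prime ideal containing such powers. Put $R=\bU/P$, and take $k,d$ from Lemma~\ref{lem:disjoint}. Since $R$ is prime, every nonzero left ideal is a faithful $R$-module.

\emph{Step 1.} Let $w\in R$ be a longest nonzero product of root vectors with disjoint supports, possibly $w=1$. Let $Y$ be the complement of these supports. Then $[\g_Y,\g_Y]w=0$. If $\g=\fq$ and $F_{jj}w\neq0$ for some $j\in Y$, replace $w$ by $F_{jj}w$ and $Y$ by $Y\setminus\{j\}$. As $F_{ii}w=F_{jj}w$ for $i\in Y$ and $F_{jj}^2w=h_jw=0$, we may assume in all cases that $\g_Yw=0$.

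Every vector of $M=Rw$ is killed by $\g_{Y'}$ for some cofinite $Y'$. By $\fsl(2)$-theory, $M$ is a weight module whose weights are finitely supported, with integer marks of absolute value less than $k$. Each weight has fewer than $d$ nonzero marks. Otherwise, pairing each of $d$ nonzero marks with a zero mark gives $d$ even root vectors with disjoint supports whose product acts nontrivially. Hence the norms $\|\nu\|=\sum|\nu_i|$ of the weights are less than $kd$.

\emph{Step 2.} Let $\nu$ be a weight of maximal norm, with $\nu_i\neq0$ and $\nu_j=0$. Let $\sigma$ be the sign of $\nu_i$, and suppose $\alpha=-\sigma\ve_i\pm\ve_j$ is a root. Then $X_{-\alpha}M^\nu=0$ by maximality of the norm. Also $[X_\alpha,X_{-\alpha}]$ acts on $M^\nu$ by a nonzero multiple of $\nu_i$. So $\nu+\alpha$ is again a weight of maximal norm.

By such moves we reach a weight of maximal norm which is nonnegative on $A$, nonpositive on $B$ and zero elsewhere. Among these choose $\nu$ with $\sum\nu_i^2$ maximal. Applying the Weyl group, we may assume $\nu=(\lambda,\mu)$ for partitions $\lambda,\mu$. Let $\alpha$ be a positive root. Then either $\|\nu+\alpha\|>\|\nu\|$, or $\nu+\alpha$ satisfies the same sign conditions and has the same norm and a larger sum of squares. In both cases it is not a weight, so $M^\nu$ consists of $\fb$-singular vectors. For $\g=\fq$ the partitions are strict, because a finite-dimensional $\fq(2)$-module with highest weight $(c,c)$ has $c=0$ \cite{Pen86}. Thus $\nu$ is a label.

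\emph{Step 3.} Choose a finite set $Z$ containing the support of $\nu$ and at least $2d$ indices of each sign occurring in $\I$. The restriction of a weight of $M$ to $\fh\cap\g_Z$ determines its marks on $Z$, and only finitely many restrictions occur. A weight agreeing with $\nu$ on $Z$ equals $\nu$, by maximality of the norm. So some $\pi\in\bU(\fh\cap\g_Z)$ acts on $M$ as the projection onto $M^\nu$.

Let $M_0\subseteq M$ be generated by a simple $\g^0$-submodule of $M^\nu$. The maximal submodule of $M_0$ is a left ideal killed by $\pi\neq0$, so it is zero. Hence $M_0\cong\bV_\nu$ up to parity, and $P=P_\nu$.

If $N$ is any faithful simple $R$-module, then $M_0v\neq0$ for some homogeneous $v\in N$, so $N\cong M_0$ up to parity. This proves (a) and the injectivity of $\bl\mapsto P_\bl$. The same $k,d$ serve for all ideals containing $P$, so the bound $\|\nu\|<kd$ gives (b). Finally, $\pi R\pi$ has the faithful finite-dimensional simple module $\bV_\nu^\nu$, and is therefore a simple superalgebra. For a nonzero ideal $J\subseteq R$ we have $\pi J\pi\neq0$, whence $\pi\in J$. This proves (c).
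\end{proof}

\section{A general reduction}\label{sec:red}

\subsection{Oscillator ideals}
Let $e$ be $e_+$ or $e_-$, let $h$ be its coroot, and let $Y$ be the complement of its support. The eigenspaces of $\ad h$ give a grading $\g=\bigoplus_{i=-2}^2\g_{(i)}$ with $\g_Y\subseteq\g_{(0)}$. We have $\g_{(2)}=\C e+\C f$, where $f$ is odd or zero, and $[\g_Y,\g_{(2)}]=0$. Put $H=\g_{(1)}$. Table~\ref{t2} describes $f$ and the $\g_Y$-module $H$.

\begin{table}[h]
\begin{tabular}{cccc}
\toprule
$\g$ & $H$ for $e_+$ & $H$ for $e_-$ & $f$\\
\midrule
$\fsl$ & $\bV\oplus\bV_*$ & $\Pi\bV\oplus\Pi\bV_*$ & $0$\\
$\fosp$ & $\bV\oplus\bV$ & $\Pi\bV$ & $0$\\
$\bsp$ & $\bV\oplus\Pi\bV$ & & $X_{2\ve_1}$\\
$\fq$ & $\bV\oplus\bV_*$ & & $F_{12}$\\
\bottomrule
\end{tabular}
\smallskip
\caption{The components of degree $1$ and $2$}\label{t2}
\end{table}

For $x,y\in H$ write $[x,y]=\omega(x,y)e+\beta(x,y)$ with $\beta(x,y)\in\C f$. For $j\in Y$, let $H_j\subseteq H$ be spanned by the root vectors whose support contains $j$. Then $H=\bigoplus_jH_j$ is an orthogonal sum for both $\omega$ and $\beta$, and $\omega$ is nondegenerate on each finite-dimensional space $H_j$. Where the table shows two summands, both are $\omega$-isotropic.

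Let $\cA(H)$ be the Weyl--Clifford algebra generated by $H$ with relations $[x,y]=\omega(x,y)$. Symmetrization identifies it with $S(H)$ as a vector space. For $x\in\g_Y$ there is a unique $\varphi(x)\in S^2H\subseteq\cA(H)$ with $[\varphi(x),y]=[x,y]$ for all $y\in H$. This defines a homomorphism $\varphi:\bU(\g_Y)\to\cA(H)$. Its kernel, viewed as an ideal of $\bU$, is the \emph{oscillator ideal} $\Omega$. We write $\Omega_\pm$ when $e=e_\pm$.

Suppose $H$ is the sum of two isotropic submodules $L,L'$. Then the simple algebra $\cA(H)$ acts on $S(L)$, and $\varphi(x)$ acts as $x$ plus a multiple of its supertrace on $L$. This supertrace is zero, so $\Omega=\Ann S(L)$. Hence $\Omega_\pm=\Ann\bO_\pm$, where $\bO_+=S(\bV)$, and $\bO_-=S(\Pi\bV)$ for $\fsl$. For $\fosp$, we let $\bO_-$ be any nonzero $\cA(\Pi\bV)$-module, for instance the one giving a spinor-oscillator module of \cite{GPS22}.

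\begin{lem}\label{lem:osc}
\begin{enumerate}
\item[(a)] $\Omega_+$ contains a power of $e_-$, and $\Omega_-$ contains a power of $e_+$.
\item[(b)] $\Omega_+\subseteq\fm$ and $\Omega_-\wedge\Omega_-\subseteq\fm$.
\item[(c)] If $\Omega_1,\dots,\Omega_d\in\{\Omega_+,\Omega_-\}$ and $J\neq\bU$ is an ideal, then $\Omega_1\wedge\dots\wedge\Omega_d\wedge J$ contains no element of filtration degree exactly $d$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The root vector in question acts trivially on $H_{\bar0}$. Its image therefore has nonzero weight in a finite-dimensional Clifford algebra, and is nilpotent.

(b) We have $\C\subseteq S(\bV)$. Also $\cA(H)\otimes\cA(H)=\cA(H\oplus H)$, and $H\oplus H$ is the sum of the isotropic submodules $\{(y,\pm\sqrt{-1}\,y)\}$. So $\Omega_-\wedge\Omega_-=\Ann S(H)\subseteq\fm$.

(c) Let $u$ have degree $d$, and let $\cA_i$ be the Weyl--Clifford algebra for $\Omega_i$. Project the image of $u$ in $\cA_1\otimes\dots\otimes\cA_d\otimes\bU/J$ to $\cA_1/\C\otimes\dots\otimes\cA_d/\C\otimes\bU/J$. The result is $\tilde u\otimes1$, where $\tilde u$ is the image of the nonzero symmetric tensor in $\g^{\otimes d}$ given by the symbol of $u$. It is nonzero because each map $\g\to\cA_i/\C$ is injective.
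\end{proof}

\subsection{The operator $\partial$}
For an ideal $I$, put $I^e=\{u\in\bU\mid e^ku\in I\text{ for some }k\}$.

\begin{lem}\label{lem:dich}
$I^e$ is an ideal. If $P$ is prime, then $P^e=P$ or $P$ contains a power of $e$.
\end{lem}
\begin{proof}
Let $\fc=\g_{(2)}$. Since $f^2=0$, the space $\fc^k\subseteq\bU$ is spanned by $e^k$ and $fe^{k-1}$. We have $\fc^{k+2}x\subseteq\bU\fc^k$ for $x\in\g$, and $\fc^kx\subseteq\bU\fc^k$ for $x\in\g_{(0)}$. The first inclusion shows that $I^e$ is an ideal.

Let $u\in P^e\setminus P$ have degree $d$, with $\fc^ku\subseteq P$. The adjoint submodule generated by $u$ is
\[
E=\ad\bU(\g_{(<0)})\,\ad\bU(\g_{(0)})\,\ad\bU(\g_{(>0)})\,u .
\]
Monomials of length greater than $4d$ in $\g_{(>0)}$, or in $\g_{(<0)}$, kill all elements of degree at most $d$. The two inclusions above now give $\fc^lE\subseteq P$ for $l=k+16d$. As $E\bU$ is an ideal not contained in $P$, we get $e^l\in P$.
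\end{proof}

Put $\fj=\g_Y\oplus H\oplus\g_{(2)}$. The elements $e$ and $f$ are central in $\bU(\fj)$, and $e$ is not a zero divisor. Form $\mathcal B=\bU(\fj)[e^{\pm1/2}]$. Extend $\omega$ and $\beta$ bilinearly over the exterior algebra $\C[f]$, and define an even $\C[f]$-linear operator $N$ by $\beta(x,y)=\omega(Nx,y)$. Then $NH_j\subseteq fH_j$. Moreover $N$ is self-adjoint and commutes with $\g_Y$, since both forms are skew-symmetric and $\g_Y$-invariant. Set
\[
\iota(x)=e^{-1/2}\big(x-\tfrac12e^{-1}Nx\big)\in\mathcal B\qquad(x\in H).
\]
As $f^2=0$, we get $[\iota(x),\iota(y)]=\omega(x,y)$. So $\iota$ extends to a $\g_Y$-equivariant homomorphism $\cA(H)\to\mathcal B$. For $x\in\g_Y$, the element
\[
\psi(x)=x-\iota\varphi(x)\in\bU(\fj)[e^{-1}]
\]
commutes with $\iota(H)$. Hence $[\psi(x),\psi(y)]=[\psi(x),y]=\psi([x,y])$, and $\psi$ extends to a homomorphism $\bU(\g_Y)\to\bU(\fj)[e^{-1}]$. For an ideal $I\subseteq\bU$, define
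\[
\partial I=\{u\in\bU(\g_Y)\mid e^k\psi(u)\in I\text{ for }k\gg0\},
\]
viewed as an ideal of $\bU$. We write $\partial_\pm$ when $e=e_\pm$. The operator $\partial$ is monotone, and $\partial I=\bU$ exactly when $I$ contains a power of $e$.

\begin{prop}\label{prop:red}
For all ideals $I$ and $J$,
\[
\text{\rm(a)}\ \ I^e=\Omega\wedge\partial I,\qquad\qquad\text{\rm(b)}\ \ \partial(\Omega\wedge J)=J .
\]
\end{prop}
\begin{proof}
(a) Let $\bar I$ be the ideal of $\mathcal B$ generated by $I\cap\bU(\fj)$. Then $\bar I\cap\bU(\g_Y)=I^e\cap\bU(\g_Y)$ and $\psi^{-1}(\bar I)=\partial I$. By Lemma~\ref{lem:A1}, the kernel of
\[
\iota\otimes\psi:\cA(H)\otimes\bU(\g_Y)\to\mathcal B/\bar I
\]
is $\cA(H)\otimes\partial I$. Composing $\iota\otimes\psi$ with $(\varphi\otimes1)\Delta$ gives the natural map $\bU(\g_Y)\to\mathcal B/\bar I$. Hence $I^e\cap\bU(\g_Y)=\Omega\wedge\partial I$, and Lemma~\ref{lem:shift} applies.

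(b) Transport $H$, the $H_j$ and $\varphi$ along $\g_Y\cong\g$. We obtain $\hat H=\bigoplus_{j\in\I}\hat H_j$ and $\hat\varphi:\bU\to\cA(\hat H)$ with kernel $\Omega$. The eigenvalues of $h$ on $\hat H$ are $0,\pm1$. Its kernel is $K=\bigoplus_{j\in Y}\hat H_j$, and its $1$-eigenspace $Q$ is isotropic and orthogonal to $K$. Comparing weights, we get
\[
\hat\varphi(\g_Y)\subseteq S^2K,\qquad\hat\varphi(H_j)\subseteq\hat H_jQ,\qquad\hat\varphi(\g_{(2)})\subseteq S^2Q .
\]
Since $e$ acts nontrivially on $\hat H_{\bar0}$, the element $\hat\varphi(e)$ has nonzero image in $S(Q_{\bar0})$. So it is not a zero divisor in the supercommutative algebra $S(Q)$. Put
\[
\Lambda=S(Q)[\hat\varphi(e)^{-1/2}],\qquad C=\cA(K)\otimes\Lambda\otimes\bU/J .
\]
Writing $\bar y$ for the class of $y$ in $\bU/J$, define a homomorphism
\[
\theta:\bU(\fj)\to C[[t]],\qquad\theta(y)=\hat\varphi(y)+t^i\bar y\quad(y\in\fj\cap\g_{(i)}).
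\]
The algebra $\bU/J$ is graded by $\ad h$, and the powers of $t$ only record this grading. So the kernel of $\theta$ is $(\Omega\wedge J)\cap\bU(\fj)$. The binomial series gives an invertible square root of $\theta(e)=\hat\varphi(e)+t^2\bar e$ commuting with $\theta(\fj)$. Thus $\theta$ extends to $\mathcal B$, and $\partial(\Omega\wedge J)=\ker\theta\psi$.

Put $\iota_t=\theta\iota$, and let $\iota_0$ be its constant term. The map $\iota_0$ induces isometries $\Lambda\otimes H_j\to\Lambda\otimes\hat H_j$. They are bijective, because the forms are nondegenerate and the ranks agree. Since $\iota_0$ is $\g_Y$-equivariant, the quadratic elements $\iota_0\varphi(x)$ and $\hat\varphi(x)$ have the same commutators with $K$. Therefore $\iota_0\varphi(x)=\hat\varphi(x)$ for $x\in\g_Y$.

Let $Z\subset Y$ be finite, and put $H_Z=\bigoplus_{j\in Z}H_j$. Via $\iota_0$, the algebra $\cA(H_Z)$ is a tensor factor of $C$. Lemma~\ref{lem:A2} gives an invertible $\gamma\in C[[t]]$ commuting with $\theta(\g_Z)$ such that $\iota_t=\gamma\iota_0\gamma^{-1}$ on $H_Z$. For $x\in\g_Z$ we obtain
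\[
\theta\psi(x)=\theta(x)-\iota_t\varphi(x)=\gamma\big(\theta(x)-\hat\varphi(x)\big)\gamma^{-1}=\gamma\bar x\gamma^{-1}.
\]
Hence $\ker\theta\psi$ and $J$ have the same intersection with $\bU(\g_Z)$. As $Z$ is arbitrary, (b) follows from Lemma~\ref{lem:shift}.
\end{proof}

\section{Classification results}\label{sec:class}

For $r,s\geq0$ and a label $\bl$, set
\[
I(r,s,\bl):=\Ann\big(\bO_+^{\otimes r}\otimes\bO_-^{\otimes s}\otimes\bV_\bl\big)=\Omega_+^{\wedge r}\wedge\Omega_-^{\wedge s}\wedge P_\bl .
\]
For $\bsp$ and $\fq$ we always take $s=0$, and write $I(r,\bl)$.

\begin{lem}\label{lem:cancel}
The inclusion $I(r,s,\bl)\subseteq I(r',s',\bl')$ holds if and only if $r\geq r'$, $s\geq s'$ and $I(r-r',s-s',\bl)\subseteq P_{\bl'}$.
\end{lem}
\begin{proof}
The conditions are sufficient since $\wedge$ is monotone. Conversely, suppose the inclusion holds and $r'>r$. Applying $\partial_+^{\,r}$ gives $I(0,s,\bl)\subseteq\Omega_+\wedge J$ with $J\neq\bU$. The left side contains a power of $e_+$ by Lemma~\ref{lem:osc}(a). So one more application of $\partial_+$ gives $J=\bU$, a contradiction. Thus $r\geq r'$, and likewise $s\geq s'$. Now apply $\partial_+^{\,r'}\partial_-^{\,s'}$.
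\end{proof}

\begin{theo}\label{thm:main}
Let $\g$ be $\fq(\infty)$, $\bsp(\infty)$, $\fsl(\infty|\infty)$ or $\fosp(\infty|\infty)$.
\begin{enumerate}
\item[(a)] Every nonzero prime ideal of $\bU(\g)$ equals $I(r,s,\bl)$ for a unique triple $(r,s,\bl)$.
\item[(b)] All the ideals $I(r,s,\bl)$ are nonzero and primitive, and the zero ideal is primitive.
\end{enumerate}
In particular, an ideal of $\bU(\g)$ is prime if and only if it is primitive.
\end{theo}
\begin{proof}
(a) Let $P$ be prime. If $P$ contains powers of $e_+$ and $e_-$, then $P=P_\bl$ by Theorem~\ref{thm:base}. Otherwise, for one choice of $e$, Lemma~\ref{lem:dich} and Proposition~\ref{prop:red}(a) give $P=\Omega\wedge\partial P$.

The ideal $\partial P$ is prime. Indeed, if $IJ\subseteq\partial P$, then $(\Omega\wedge I)(\Omega\wedge J)\subseteq P$ by \eqref{eq:wedge}. So, say, $\Omega\wedge I\subseteq P$, and Proposition~\ref{prop:red}(b) gives $I\subseteq\partial P$. We may therefore repeat the argument with $\partial P$. If $P$ contains an element of degree $d$, the process stops after fewer than $d$ steps by Lemma~\ref{lem:osc}(c). Thus $P=I(r,s,\bl)$. Uniqueness follows from Lemma~\ref{lem:cancel} and Theorem~\ref{thm:base}.

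(b) We claim that for $P=I(r,s,\bl)$ there is an even $z\in\bU$ such that $P$ contains no power of $z$, while every strictly larger ideal contains one. By Lemma~\ref{lem:A3}, the claim implies that $P$ is primitive.

For $r=s=0$, take $z=\pi$ from Theorem~\ref{thm:base}(c). Suppose $z'$ works for $P'$, and let $P=\Omega\wedge P'$. Choose $k$ with $y=e^k\psi(z')\in\bU(\fj)$, and put $z=ey$. If $z^n\in P$, then $(z')^n\in\partial P=P'$, which is false. Now let $J\supsetneq P$. Then $\partial J\supseteq P'$, and equality would give $J\subseteq J^e=\Omega\wedge P'=P$. So $\partial J$ contains a power of $z'$. This means that $e^ly^n\in J$ for some $l,n$, and then $z^{l+n}\in J$. The claim follows by induction.

Next, let $\fa$ be the abelian Lie algebra spanned by the $X_{\ve_i-\ve_j}$ with $i>0$ odd and $j>0$ even. For $Z=\{1,\dots,2n\}$, the algebra $\bU(\fa\cap\g_Z)$ is a polynomial ring in $n^2$ variables. The image of $\bU(\g_Z)$ in $\bU/P_\bl$ is finite dimensional by Lemma~\ref{lem:tensor}. Hence its image in $\bU/I(r,s,\bl)$ embeds in the tensor product of a finite-dimensional algebra and $r+s$ Weyl--Clifford algebras with $O(n)$ generators. This image has Gelfand--Kirillov dimension $O(n)$. Taking $n$ large, we find a nonzero element $p_{r,s,\bl}\in I(r,s,\bl)\cap\bU(\fa)$.

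There are countably many polynomials $p_{r,s,\bl}$, so some character $\chi$ of $\fa$ is nonzero on all of them. Take a simple quotient of the cyclic module $\bU\otimes_{\bU(\fa)}\C_\chi$. No $p_{r,s,\bl}$ kills it, so by (a) it is faithful.
\end{proof}

\begin{cor}
Let $\g\neq\fosp(\infty|\infty)$. Then every nonzero primitive ideal of $\bU$ is the annihilator of an integrable weight module, and $\fm$ is the only maximal ideal.
\end{cor}
\begin{proof}
The modules $\bO_\pm$ and $\bV_\bl$ are integrable weight modules. Their annihilators lie in $\fm$, since $\C\subseteq\bO_\pm$ and by Lemma~\ref{lem:tensor}.
\end{proof}

\begin{rem}
By \cite{CP20}, the integrable bounded simple weight modules of $\fq(\infty)$ are the modules $\bV_{\lambda,\emptyset}$ and $\bV_{\emptyset,\mu}$, up to parity. Theorem~\ref{thm:base}(a) shows that each of them is determined up to parity, among all simple modules, by its annihilator.
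\end{rem}

\section{The primitive spectrum}\label{sec:spec}

\subsection{The Jacobson topology}

\begin{theo}\label{thm:noeth}
Every ideal of $\bU$ has finitely many minimal primes, and the primitive spectrum of $\bU$ is a noetherian topological space.
\end{theo}
\begin{proof}
By Lemmas~\ref{lem:tensor} and~\ref{lem:osc}(b), we have $I(r,s,\bl)\subseteq I(r',s',\bl')$ whenever $r\geq r'$, $s-s'\in2\Z_{\geq0}$, $\lambda'\subseteq\lambda$ and $\mu'\subseteq\mu$. Partitions are well-quasi-ordered by inclusion \cite{Hig52}. So there is no infinite set of pairwise incomparable primes, which proves the first claim.

Along an ascending chain of nonzero primes, $r$ and $s$ are eventually constant by Lemma~\ref{lem:cancel}. The chain then stabilizes by the same lemma and Theorem~\ref{thm:base}(b). Every closed set is a finite union of closures of points, so noetherian induction on primes gives the second claim.
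\end{proof}

\subsection{Induced modules and Duflo's theorem}
In this subsection $\g$ is $\fq(\infty)$ or $\bsp(\infty)$, and $\Omega=\Omega_+$. For a finitely supported weight $\nu$ and $c\in\C$, let $(c;\nu)$ be the weight with marks $c,\nu_{a_1},\nu_{a_2},\dots$ on $A$ and the marks of $\nu$ on $B$.

\begin{lem}\label{lem:ind}
Let $P=\Ann\bL(\nu)$.
\begin{enumerate}
\item[(a)] $\Omega\wedge P$ kills $\bL(c;\nu)$ for every $c$.
\item[(b)] An ideal $I$ which kills $\bL(c;\nu)$ for infinitely many $c$ lies in $\Omega\wedge P$.
\end{enumerate}
\end{lem}
\begin{proof}
For $\bsp$ we induce in the larger algebra $\g+\C h_1$. Its simple highest weight modules stay simple over $\g$, since $\fh$ separates their weights. Let $\mathfrak u_i$ be the $i$-eigenspace of $\ad h_1$, and let $Y=\I\setminus\{1\}$. Then $\mathfrak u_i=0$ for $i<-1$, and $\mathfrak u_{-1}\cong\bV$ as a $\g_Y$-module. Taking the coefficient of $h_1$ in the bracket defines a nondegenerate pairing of $\mathfrak u_1$ with $\mathfrak u_{-1}$.

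Let $D=\C$ for $\bsp$ and $D=\C^{1|1}$ for $\fq$. Let $h_1$ act on $D$ by $c$ and, for $\fq$, let $F_{11}$ act as $\sqrt c$ times a fixed odd involution. View $\bL(\nu)$ as a module on the indices $Y$. Then $D\otimes\bL(\nu)$ is a direct sum of at most two simple $\mathfrak u_0$-modules with highest weight $(c;\nu)$. Let $M_c$ be the module induced from it, with $\mathfrak u_{>0}$ acting by zero. As a $\g_Y$-module,
\[
M_c=S(\bV)\otimes D\otimes\bL(\nu),
\]
independently of $c$. So $\Ann M_c=\Omega\wedge P$ by Lemma~\ref{lem:shift}, and (a) follows.

Let $u\in I\cap\bU(\g_Y)$ and $v\in S^k(\bV)\otimes D\otimes\bL(\nu)$. If $I$ kills $\bL(c;\nu)$, then the submodule of $M_c$ generated by $uv$ meets $D\otimes\bL(\nu)$ trivially. Thus $y_1\cdots y_kuv=0$ for all $y_i\in\mathfrak u_1$. This expression is a polynomial in $\sqrt c$ with infinitely many zeros, so it vanishes identically. Its coefficient of $c^k$ is the contraction of $uv$ with $y_1\cdots y_k$ under the above pairing. Hence $uv=0$, and Lemma~\ref{lem:shift} gives (b).
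\end{proof}

The next result is the analogue of Duflo's theorem, proved for classical simple Lie superalgebras in \cite{Mus92} and for $\fsl(\infty)$ in \cite{PP18}.

\begin{theo}\label{thm:duflo}
For $\g=\fq(\infty)$ or $\bsp(\infty)$, every nonzero primitive ideal of $\bU$ is the annihilator of a simple $\fb$-highest weight module.
\end{theo}
\begin{proof}
We have $I(0,\bl)=\Ann\bL(\bl)$. Suppose $I(r,\bl)=\Ann\bL(\nu)$. There are only countably many primitive ideals, so one of them equals $\Ann\bL(c;\nu)$ for infinitely many $c$. By Lemma~\ref{lem:ind}, it is $\Omega\wedge I(r,\bl)=I(r+1,\bl)$.
\end{proof}

\subsection{The case of $\fq(\infty)$}
Let $\g=\fq(\infty)$. For a strict partition $\alpha$, put $\alpha^-=(\alpha_2,\alpha_3,\dots)$. Let $\tau$ be the permutation exchanging $a_i$ and $b_i$ for all $i$. The automorphism
\[
E_{ij}\mapsto-E_{\tau j,\tau i},\qquad F_{ij}\mapsto\sqrt{-1}\,F_{\tau j,\tau i}
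\]
preserves $\fb$, exchanges $\bV$ with $\bV_*$, and exchanges $P_{\alpha,\beta}$ with $P_{\beta,\alpha}$. It fixes $\Omega=\Ann S(\bV)=\Ann S(\bV_*)$. We refer to it as the \emph{symmetry}.

Fix $l,m\geq0$. Let $T_l$ be the largest submodule of the tensor algebra of $\bV$ whose weights have all marks at most $l$. It is the sum of the summands $\bS_\kappa\bV$ with $\kappa_1\leq l$. Define $T^*_m$ in the tensor algebra of $\bV_*$ in the same way, with marks at least $-m$. Put $K_{l,m}=\Ann(T_l\otimes T_m^*)$. This ideal contains a power of $e_+$, and $K_{\lambda_1,\mu_1}\subseteq P_{\lambda,\mu}$ by Lemma~\ref{lem:tensor}.

The following proof uses the odd Casimir tensor, whose eigenvalues are familiar from \cite{Naz97,BD17}.

\begin{lem}\label{lem:row}
If $\Omega^{\wedge n}\wedge K_{l,m}\subseteq P_{\alpha,\beta}$ and $\alpha_1>l$, then $n\geq1$ and $\Omega^{\wedge(n-1)}\wedge K_{l,m}\subseteq P_{\alpha^-,\beta}$.
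\end{lem}
\begin{proof}
Put $I=\Omega^{\wedge n}\wedge K_{l,m}$. Let $Z\ni1$ be a finite set of indices, and let $W$ be the natural $\g_Z$-module. For any $\g_Z$-module $L$, the invariant tensor
\[
\Theta=\sum_{i,j\in Z}(F_{ji}\otimes E_{ij}-E_{ji}\otimes F_{ij})
\]
defines an odd endomorphism of the module $W\otimes L$. We record two properties.

(1) Suppose $L$ is generated by a space $L^\nu$ of singular vectors. Let $N_i\subseteq W\otimes L$ be generated by the spaces $W^{\ve_j}\otimes L^\nu$ with $j\preceq i$, and let $N_{\prec i}$ be the preceding term of this exhaustive filtration. Apply $\Theta$ to $v\otimes w\in W^{\ve_i}\otimes L^\nu$. The terms with $j\succ i$ vanish. For $j\prec i$, the two terms are congruent modulo $N_{\prec i}$ to $-F_{ii}v\otimes w$ and $F_{ii}v\otimes w$, so they cancel. What remains is $F_{ii}\otimes E_{ii}-E_{ii}\otimes F_{ii}$, whose square is $\nu_i(\nu_i+1)$. Hence $\Theta^2$ acts on $N_i/N_{\prec i}$ by this scalar.

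(2) Suppose $L$ is a module over the Weyl--Clifford algebra of $W\oplus W^*$, so that
\[
E_{ij}=\partial_{x_j}x_i-\partial_{\xi_j}\xi_i,\qquad F_{ij}=\partial_{x_j}\xi_i+\partial_{\xi_j}x_i .
\]
For $y=\sum_i(x_i\otimes w_i+\xi_i\otimes w_i')$, put $m_0=\sum_i(x_iw_i+\xi_iw_i')$ and $m_1=\sum_i(x_iw_i'-\xi_iw_i)$. Substitution gives
\[
\Theta y=\sum_j\xi_j\otimes(\partial_{x_j}m_0+\partial_{\xi_j}m_1)+\sum_jx_j\otimes(\partial_{x_j}m_1-\partial_{\xi_j}m_0).
\]
So $\Theta$ vanishes on the kernel of the $\g_Z$-homomorphism $(m_0,m_1):W\otimes L\to L\oplus\Pi L$. This applies to $L=S(W)$ and to $L=S(W^*)$. On $W\otimes W^*$, the maps $m_0,m_1$ are the two contractions.

Define $T_l(W)$ and $T_m^*(W)$ as above with $W$ in place of $\bV$, and put
\[
M=S(W)^{\otimes n}\otimes T_l(W)\otimes T_m^*(W).
\]
The annihilator of $M$ is $I_Z=I\cap\bU(\g_Z)$. On $W\otimes M$, the operator $\Theta$ is a sum of endomorphisms, one for each of the $n+2$ factors of $M$. Let $\Theta_0$ be the one for $T_l(W)$. By (1), $p(\Theta_0)=0$ for
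\[
p(x)=\prod_{k=0}^l\big(x^2-k(k+1)\big)^{|Z|}.
\]
Contraction with any tensor factor maps $W\otimes T_m^*(W)$ into $T_m^*(W)$, since its image is a submodule with marks at least $-m$. So by (2), each of the other summands of $\Theta$ vanishes on the kernel of a homomorphism from $W\otimes M$ to a sum of copies of $M$ and $\Pi M$. In particular it vanishes on $I_Z(W\otimes M)$. This subspace is $\Theta_0$-stable, so $p(\Theta)$ kills it. Therefore
\begin{equation}\label{eq:transl}
p(\Theta)\Delta(u)\in\End(W)\otimes I_Z\qquad\text{for all }u\in I_Z .
\end{equation}

Now let $y\in\bV^{\ve_1}\otimes\bV_{\alpha,\beta}$ be a tensor whose second factor is a highest weight vector. By (1), $\Theta^2y=\alpha_1(\alpha_1+1)y$. As $\alpha_1>l$, the vector $p(\Theta)y$ is a nonzero multiple of $y$. Since $I$ kills $\bV_{\alpha,\beta}$, relation \eqref{eq:transl} gives $I_Zy=0$. This holds for all $Z$, so $I$ kills $\bU y$. The vector $y$ is $\fb$-singular, so $I$ kills $\bL(\alpha_1+1;(\alpha^-,\beta))$.

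Repeating the argument, $I$ kills $\bL(c;(\alpha^-,\beta))$ for all integers $c\geq\alpha_1$. Lemma~\ref{lem:ind}(b) gives $I\subseteq\Omega\wedge P_{\alpha^-,\beta}$. Apply $\partial$. Since $\partial K_{l,m}=\bU$, we must have $n\geq1$, and the required inclusion follows.
\end{proof}

\begin{theo}\label{thm:order}
For $\g=\fq(\infty)$, the inclusion $I(r,(\lambda,\mu))\subseteq I(r',(\alpha,\beta))$ holds if and only if there are $a,b\geq0$ with $a+b=r-r'$ such that
\[
\alpha_{i+a}\leq\lambda_i\quad\text{and}\quad\beta_{i+b}\leq\mu_i\qquad\text{for all }i\geq1 .
\]
\end{theo}
\begin{proof}
By Lemma~\ref{lem:cancel} we may assume $r'=0$. Lemma~\ref{lem:ind}(a) and the symmetry give
\[
\Omega\wedge P_{\alpha^-,\beta}\subseteq P_{\alpha,\beta},\qquad\Omega\wedge P_{\alpha,\beta^-}\subseteq P_{\alpha,\beta}.
\]
Together with Lemma~\ref{lem:tensor}, this shows that the condition is sufficient.

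Conversely, assume $I(r,(\lambda,\mu))\subseteq P_{\alpha,\beta}$. Let $a$ and $b$ be the least nonnegative integers satisfying the displayed inequalities. It suffices to prove $a+b\leq r$. There is an $i\geq1$ such that at least $i+a-1$ parts of $\alpha$ exceed $\lambda_i$. This follows from minimality if $a>0$, and we take $i=1$ if $a=0$. Likewise, for some $j\geq1$, at least $j+b-1$ parts of $\beta$ exceed $\mu_j$.

Put $\tilde\lambda=(\lambda_i,\lambda_{i+1},\dots)$, $\tilde\mu=(\mu_j,\mu_{j+1},\dots)$ and $n=r+i+j-2$. By the sufficiency just proved,
\[
\Omega^{\wedge n}\wedge K_{\lambda_i,\mu_j}\subseteq I(n,(\tilde\lambda,\tilde\mu))\subseteq I(r,(\lambda,\mu))\subseteq P_{\alpha,\beta}.
\]
We can now apply Lemma~\ref{lem:row} $i+a-1$ times, and then its image under the symmetry $j+b-1$ times. Each application lowers $n$ by one. Hence $(i+a-1)+(j+b-1)\leq n$, that is, $a+b\leq r$.
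\end{proof}

Theorems~\ref{thm:main}, \ref{thm:noeth} and~\ref{thm:order} determine the primitive spectrum of $\bU(\fq(\infty))$ as a topological space.

\appendix
\section{ }

Let $H$ be a superspace of at most countable dimension with a nondegenerate even skew-symmetric form $\omega$, and let $D$ be a superalgebra. Identify $\cA(H)\otimes D$ with $S(H)\otimes D$ by symmetrization. The operators $\ad y$, $y\in H$, then become the derivatives $\omega(y,\cdot)$ of $S(H)$. In particular, the centralizer of $H$ is $D$. The first lemma is standard.

\begin{lem}\label{lem:A1}
Every ideal of $\cA(H)\otimes D$ has the form $\cA(H)\otimes D'$ for an ideal $D'\subseteq D$.
\end{lem}
\begin{proof}
Let $J$ be an ideal, put $D'=J\cap D$, and pass to $D/D'$. If $J$ remains nonzero, differentiating a nonzero element repeatedly gives a nonzero element of $J\cap D$. This is impossible.
\end{proof}

\begin{lem}\label{lem:A2}
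Let $\dim H<\infty$, put $C=\cA(H)\otimes D$, and let $\iota_0:H\to C$ be the inclusion. Let $\fk$ be a Lie superalgebra acting on $H$, with a homomorphism $\theta:\fk\to C$. Suppose an even linear map $\iota_t:H\to C[[t]]$ has constant term $\iota_0$ and satisfies
\[
[\iota_t(y),\iota_t(y')]=\omega(y,y'),\qquad[\theta(x),\iota_t(y)]=\iota_t(xy)
\]
for $y,y'\in H$ and $x\in\fk$. Then $\iota_t=\gamma\iota_0\gamma^{-1}$ for some even $\gamma\in1+tC[[t]]$ commuting with $\theta(\fk)$.
\end{lem}
\begin{proof}
Suppose $\iota_t\equiv\iota_0+t^n\eta$ modulo $t^{n+1}$. The first relation says that $\eta$ is a closed polynomial $1$-form with coefficients in $D$. By the Poincar\'e lemma, $\eta(y)=[c,\iota_0(y)]$ for an even $c\in S^{>0}(H)\otimes D$. For $x\in\fk$, the derivation $\ad\theta(x)$ preserves $H$, hence also $S^{>0}(H)$ and the centralizer $D$. The second relation shows that $[\theta(x),c]$ commutes with $H$. It lies in $S^{>0}(H)\otimes D$, so it is zero. Conjugating $\iota_t$ by $\exp(-t^nc)$ preserves the hypotheses and increases $n$. The product of these exponentials converges $t$-adically.
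\end{proof}

The last lemma is a variant of Amitsur's cardinality argument.

\begin{lem}\label{lem:A3}
Let $R$ be a superalgebra of at most countable dimension, and let $z\in R$ be even and not nilpotent. If every nonzero ideal contains a power of $z$, then $R$ has a faithful simple module.
\end{lem}
\begin{proof}
We first find $c\neq0$ with $R(z-c)\neq R$. If $z$ is algebraic, take a nonzero root of its minimal polynomial. Otherwise, suppose there is no such $c$, and consider the right $\C[z]$-module $R$ modulo its torsion. The class of $1$ is nonzero there, and every $z-c$ with $c\neq0$ acts invertibly. The elements $1\cdot(z-c)^{-1}$ are then linearly independent, which contradicts the bound on the dimension.

A simple quotient of $R/R(z-c)$ contains an eigenvector of $z$ with eigenvalue $c$. Its annihilator contains no power of $z$, so it is zero.
\end{proof}

\begin{thebibliography}{Serg85}
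\bibitem[BD17]{BD17} J.~Brundan and N.~Davidson, Type A blocks of super category $\mathcal O$, J. Algebra 473 (2017), 447--480.
\bibitem[BR87]{BR87} A.~Berele and A.~Regev, Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras, Adv. Math. 64 (1987), 118--175.
\bibitem[CP20]{CP20} L.~Calixto and I.~Penkov, Integrable bounded weight modules of classical Lie superalgebras at infinity, arXiv:2007.03806.
\bibitem[Dix96]{Dix96} J.~Dixmier, \emph{Enveloping algebras}, Amer. Math. Soc., 1996.
\bibitem[Fad20]{Fad20} A.~Fadeev, Classification of primitive ideals of $U(\mathfrak o(\infty))$ and $U(\mathfrak{sp}(\infty))$, arXiv:2001.03858.
\bibitem[GPS22]{GPS22} D.~Grantcharov, I.~Penkov and V.~Serganova, Bounded weight modules for basic classical Lie superalgebras at infinity, arXiv:2205.07138.
\bibitem[GS16]{GS16} D.~Grantcharov and V.~Serganova, Tensor representations of $\fq(\infty)$, arXiv:1605.02389.
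\bibitem[Hig52]{Hig52} G.~Higman, Ordering by divisibility in abstract algebras, Proc. London Math. Soc. (3) 2 (1952), 326--336.
\bibitem[How82]{How82} R.~Howe, On a notion of rank for unitary representations of the classical groups, in \emph{Harmonic analysis and group representations}, Liguori, Naples, 1982.
\bibitem[Jos74]{Jos74} A.~Joseph, Minimal realizations and spectrum generating algebras, Comm. Math. Phys. 36 (1974), 325--338.
\bibitem[LS21]{LS21} R.~Laudone and A.~Snowden, Equivariant prime ideals for infinite dimensional supergroups, arXiv:2103.03152.
\bibitem[Mac95]{Mac95} I.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ. Press, 1995.
\bibitem[Mus92]{Mus92} I.~Musson, A classification of primitive ideals in the enveloping algebra of a classical simple Lie superalgebra, Adv. Math. 91 (1992), 252--268.
\bibitem[Naz97]{Naz97} M.~Nazarov, Young's symmetrizers for projective representations of the symmetric group, Adv. Math. 127 (1997), 190--257.
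\bibitem[NSS21]{NSS21} R.~Nagpal, S.~Sam and A.~Snowden, On the geometry and representation theory of isomeric matrices, arXiv:2101.10422.
\bibitem[Pen86]{Pen86} I.~Penkov, Characters of typical irreducible finite-dimensional $\fq(n)$-modules, Funct. Anal. Appl. 20 (1986), 30--37.
\bibitem[PP15]{PP15} I.~Penkov and A.~Petukhov, On ideals in the enveloping algebra of a locally simple Lie algebra, Int. Math. Res. Not. 2015, 5196--5228.
\bibitem[PP18]{PP18} I.~Penkov and A.~Petukhov, Primitive ideals of $U(\fsl(\infty))$, Bull. London Math. Soc. 50 (2018); arXiv:1608.08934.
\bibitem[Pre07]{Pre07} A.~Premet, Enveloping algebras of Slodowy slices and the Joseph ideal, J. Eur. Math. Soc. 9 (2007), 487--543.
\bibitem[Ser14]{Ser14} V.~Serganova, Classical Lie superalgebras at infinity, in \emph{Advances in Lie superalgebras}, Springer, 2014, 181--201.
\bibitem[Serg85]{Serg85} A.~Sergeev, The tensor algebra of the identity representation as a module over the Lie superalgebras $\mathfrak{gl}(n,m)$ and $Q(n)$, Math. USSR Sb. 51 (1985), 419--427.
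\end{thebibliography}

\end{document}
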